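# Sharp strong, weak and minimal errors for differential equations driven by fractional Brownian motion with H > 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a multidimensional rough differential equation driven by fractional Brownian motion with Hurst parameter $1/4<H<1/2$. We prove that the Wong–Zakai error has order $n^{1/2-2H}$ and identify its functional limit law. The same law holds for the implementable Milstein and Crank–Nicolson schemes. We then compute the leading term of the weak error, which has order $n^{1-4H}$. Finally, unless the diffusion vector fields commute along the solution, no algorithm using $n$ adaptive linear measurements of the noise improves the strong rate. For equidistant observations we determine the optimal constant, and show that Wong–Zakai does not attain it.

## 1. Introduction and results

Fix $H\in(\frac14,\frac12)$ and $d\ge2$. Let $B$ be a $d$-dimensional fractional Brownian motion (fBm), defined on all of $\mathbb R$. Let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on $\mathbb R^e$. We study the rough differential equation
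$$dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=y_0,\quad 0\le t\le1,\tag{1}$$
driven by the canonical geometric lift of $B$. Put
$$h=1/n,\qquad t_k=kh,\qquad \epsilon=\epsilon_n=n^{1/2-2H}.$$
Let $B^n$ be the piecewise linear interpolation of $B$ at the points $t_k$. The *Wong–Zakai approximation* $Y^n$ solves (1) with $B^n$ in place of $B$. The restriction $H>\frac14$ is necessary, because otherwise the lifts of $B^n$ do not converge [CQ].

### Previous results

**Strong error.** Friz and Riedel [FR1] proved the rate $n^{1/2-2H+\eta}$ for every $\eta>0$, following a conjecture in [DNT]. The $L^p$ version is in [BFRS]. The special case of the Lévy area is studied in [NTU], and scalar equations in [U] and the references there.

For general equations, the exact rate and the limit law were known only for $H>\frac13$. They are due to Liu and Tindel [LT] for a modified Euler scheme, and to Aida and Naganuma [AN1, AN2] for several schemes, including implementable Milstein and Crank–Nicolson. The range $\frac14<H\le\frac13$ is left open in [AN1].

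**Weak error.** León, Liu and Tindel [LLT] proved the upper bound $n^{1-4H+\eta}$ for the modified Euler scheme when $H>\frac13$. For truncated signatures, Huber [Hu] recently obtained the sharp rate $n^{1-4H}$ for $\frac14<H<\frac12$, with the leading constant at level four. For Wong–Zakai approximation of densities, Inahama [I] obtained the rate $n^{1/2-2H+\eta}$.

**Lower bounds.** Bounds valid for all methods based on grid values are known for Brownian motion [CC]. For $H>\frac12$ they are known for scalar equations [N] and for the Lévy area [NS]. I know of none for (1) with $H<\frac12$.

### New results

Regard vector fields as differential operators. For a word $w$, set $V_{iw}=[V_i,V_w]$, so that $V_{ij}=[V_i,V_j]$. Let $\Phi_{s,t}$ be the flow of (1), and put $\Phi_t=\Phi_{0,t}$ and $J_t=D\Phi_t(y_0)$. Define
$$G^{ij}(s,t)=J_tJ_s^{-1}V_{ij}(Y_s),\qquad \Sigma=\sum_{i<j}\int_0^1E|G^{ij}(s,1)|^2\,ds.$$
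Indices run over $1,\dots,d$. Note that $\Sigma>0$ as soon as some $V_{ij}(y_0)\ne0$.

For a path $X$, write $X_{s,t}=X_t-X_s$ and $X^{ij}_{s,t}=\int_s^tX^i_{s,u}\,dX^j_u$. The Lévy areas of the cells $[t_k,t_{k+1}]$ are
$$A_k^{ij}=\tfrac12\big(B^{ij}_{t_k,t_{k+1}}-B^{ji}_{t_k,t_{k+1}}\big).$$
Taking $h=1$ and $\hat A_k=A^{12}_k-E[A_k^{12}\mid B_l,\ l\in\mathbb Z]$, define
$$\sigma_H^2=\sum_{k\in\mathbb Z}E[A_0^{12}A_k^{12}],\qquad \kappa_H^2=\sum_{k\in\mathbb Z}E[\hat A_0\hat A_k].$$
We will see that both series converge absolutely.

**Theorem 1 (strong error).**

(a) For every $p<\infty$, $\ \|\sup_t|Y_t-Y^n_t|\|_p\le C_p\epsilon_n$.

(b) Let $W^{ij}$, $i<j$, be independent Brownian motions, independent of $B$. Jointly with $B$, in law in $C([0,1];\mathbb R^e)$,
$$\epsilon_n^{-1}(Y_t-Y_t^n)\ \Longrightarrow\ \sigma_H\sum_{i<j}\int_0^tG^{ij}(s,t)\,dW_s^{ij}.$$
In particular, $\epsilon_n^{-2}E|Y_1-Y_1^n|^2\to\sigma_H^2\Sigma$.

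(c) Let $\hat Y_0=y_0$ and $\hat Y_{k+1}=\Psi(\hat Y_k,h,B_{t_k,t_{k+1}})$. Suppose that, uniformly in $y$ as $(h,x)\to0$,
$$\Psi(y,h,x)=y+hV_0+\sum x^iV_i+\tfrac12\sum x^ix^jDV_jV_i+\sum x^ix^jx^lC_{ijl}+O(|x|^4+h|x|+h^2),$$
where the $C_{ijl}$ are arbitrary $C_b^\infty$ fields and all fields are evaluated at $y$. Then $\epsilon_n^{-1}\max_k|\hat Y_k-Y^n_{t_k}|\to0$ in probability. Hence the linear interpolation of $\hat Y$ obeys the limit law in (b).

Part (c) covers the implementable Milstein, Crank–Nicolson and Heun schemes. Thus schemes of step two suffice even for $H\le\frac13$, where the rough path has three levels.

For the weak error, define
$$\Gamma(f)=\sum_{i<j}\int_0^1E\big[\big(V_{ij}^2(f\circ\Phi_{s,1})\big)(Y_s)\big]\,ds$$
and, with $q(j)=\frac12(|j+1|^{2H}-|j-1|^{2H})$,
$$\lambda_H=\frac14\lim_{N\to\infty}\Big(\frac{4H^2}{4H-1}N^{4H-1}-\sum_{j=1}^Nq(j)^2\Big).$$

**Theorem 2 (weak error).**

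(a) For $f\in C_b^2$, $\ |Ef(Y_1)-Ef(Y_1^n)|\le C\|f\|_{C^2_b}\,n^{1-4H}$.

(b) We have $\lambda_H\ge H^2/(8H-2)>0$, and for $f\in C_b^3$,
$$Ef(Y_1)-Ef(Y_1^n)=\lambda_H\,\Gamma(f)\,n^{1-4H}+o(n^{1-4H}).$$

(c) Suppose $Y_1$ is nondegenerate in the sense of Malliavin, as holds under Hörmander's condition [CHLT]. Then $d_{TV}(Y_1^n,Y_1)\le C_\eta n^{1-4H+\eta}$ for every $\eta>0$.

The exponent $4H-1$ is sharp. Take $V_0=0$, $V_1=\partial_1$, $V_2=\partial_2+\sin(y^1)\partial_3$ and $f(y)=\cos(ay^3)$. Then $\Gamma(f)=-a^2E[\cos(aY_1^3)\int_0^1\cos^2(Y^1_s)\,ds]$, which is nonzero for small $a\neq0$.

An *algorithm of cost $n$* successively evaluates $n$ continuous linear functionals of $B|_{[0,1]}$. Each functional may depend measurably on the previous answers and on an independent random seed. The output is any measurable function of the answers and the seed. Let $\mathcal E_n$ be the infimum of $\|Y_1-\text{output}\|_2$ over all such algorithms.

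**Theorem 3 (optimality).**

(a) If $\Sigma>0$, then $c\,n^{1/2-2H}\le\mathcal E_n\le Cn^{1/2-2H}$ for some $c,C>0$ and all large $n$. If $\Sigma=0$, then $\mathcal E_n=o(n^{1/2-2H})$.

(b) We have $0<\kappa_H<\sigma_H$ and
$$\epsilon_n^{-2}\,E\big|Y_1-E[Y_1\mid B_{t_1},\dots,B_{t_n}]\big|^2\to\kappa_H^2\,\Sigma .$$

**Sources of the methods.** Differentiating along an interpolation between scheme and solution is inspired by [AN2]. Here we interpolate the drivers, which keeps them Gaussian. Discrete sewing for weighted sums comes from [LT]. Summability of the canonical correlations between cells is also used in [Hu]. Theorem 2 combines the Slepian–Kahane Gaussian interpolation formula with a cancellation from the Jacobi identity. Its part (c) is a regularisation argument in the spirit of [BCP].

## 2. Rough path estimates

Fix $\alpha\in(\frac14,H)$ so close to $H$ that $\gamma=\min(3\alpha,1)$ satisfies
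$$\gamma>2H,\qquad \gamma+\alpha-1>2H-\tfrac12.\tag{2}$$
In particular $h^\alpha=o(\epsilon)$. Fix also $\beta\in(1-\alpha,H+\frac12)$ and put $\chi=H+\frac12-\beta>0$. The notation $O_*(r)$ means a random variable whose $L^p$ norm is at most $C_pr$ for every $p<\infty$.

Let $\tilde B$ be an independent copy of $B$. We use the drivers
$$X^{n,\theta}=B^n+\theta(B-B^n),\qquad \tilde X^{n,\theta}=\sqrt\theta\,B^{2n}+\sqrt{1-\theta}\,\tilde B^n,\qquad 0\le\theta\le1.$$
They satisfy the hypotheses of Gaussian rough path theory uniformly in $n$ and $\theta$, for two reasons.

First, each such $X$ satisfies
$$\|r\mapsto E[X^1_{s,t}X^1_r]\|_{1\text{-var}}\le C|t-s|^{2H}.\tag{3}$$
For $B$ this is elementary [AN1, Lemma 3.1]. Interpolation in $r$ does not increase variation. Moreover, $B^n_{s,t}$ is the sum of a grid increment inside $[s,t]$ and at most two terms $(\ell/h)B_{t_k,t_{k+1}}$ with $\ell\le h\wedge|t-s|$, and $(\ell/h)h^{2H}\le\ell^{2H}$. This proves (3), also for the cross-covariances of $B$ and $B^n$. It follows that these covariances have two-dimensional $\frac1{2H}$-variation at most $C|t-s|^{2H}$ on $[s,t]^2$.

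Second, the Cameron–Martin space of $B$ embeds continuously into paths of finite $\varrho$-variation for every $\varrho>(H+\frac12)^{-1}$ [FV2]. We may take $1/\varrho+\alpha>1$. Interpolation is bounded in $\varrho$-variation, so the embedding holds uniformly for our drivers.

We can therefore use the following known results, with constants independent of $n$ and $\theta$. Here $\Phi$ and $J$ refer to the equation driven by $X$.

* **(R1)** The $\alpha$-Hölder rough path norm of $X$ is $O_*(1)$. Also $X_{s,t}=O_*(|t-s|^H)$ and $X^{ij}_{s,t}=O_*(|t-s|^{2H})$. See [FV, Ch. 15] and [FV3].
* **(R2)** The suprema over $t$ of $|J_t^{-1}|$ and of each spatial derivative of $\Phi_t$ at $y_0$ are $O_*(1)$. This is the Cass–Litterer–Lyons estimate [CLL], in the uniform form of [FR2, BFRS]. Higher derivatives follow by variation of constants.
* **(R3)** For fixed $\theta$, the lifts of $X^{n,\theta}$ and $\tilde X^{n,\theta}$ converge in probability to those of $B$ and of the fBm $\sqrt\theta B+\sqrt{1-\theta}\tilde B$, respectively [FV, Ch. 15]. By continuity of flows [FV, Ch. 11] and (R2), the solution and the quantities in (R2) converge uniformly in $t$, in every $L^p$.

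Let $U_w(t)=\Phi_t^*V_w=(D\Phi_t)^{-1}V_w\circ\Phi_t$. With $X^0_t=t$, the chain rule gives $dU_w=\sum_{i=0}^dU_{iw}\,dX^i$. Hence
$$U_w(t)=U_w(s)+\sum_jU_{jw}(s)X^j_{s,t}+\sum_{k,j}U_{kjw}(s)X^{kj}_{s,t}+O_*(|t-s|^\gamma).\tag{4}$$
This holds at $y_0$, together with each spatial derivative. Indeed, it is the Euler estimate [FV, Ch. 10] for the equation solved by the flow, its derivatives and $J^{-1}$. That equation has coefficients of polynomial growth, so the pathwise constant is polynomial in the quantities bounded in (R1) and (R2).

## 3. Sums over cells

Let $\mathcal H$ be the first Wiener chaos of $B$. Let $\mathcal H_k\subset\mathcal H$ be the closed span of the increments inside $[t_k,t_{k+1}]$, and let $P_k$ be the projection onto it. We identify symmetric kernels $a\in\mathcal H^{\otimes2}$ with Hilbert–Schmidt operators. The double Wiener integral satisfies $EI_2(a)^2=2\|a\|^2$.

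**Lemma 4.** We have $\|P_kP_l\|_{\rm op}\le C(1+|k-l|)^{2H-2}$. Consequently, for any Hilbert space $\mathcal K$, any $u_k\in\mathcal H_k\otimes\mathcal K$ and any $u\in\mathcal H\otimes\mathcal K$,
$$\Big\|\sum_ku_k\Big\|^2\le C\sum_k\|u_k\|^2,\qquad \sum_k\|P_ku\|^2\le C\|u\|^2.\tag{5}$$

*Proof.* By scaling and independence, take $h=1$ and one component. For compactly supported step functions $\phi$,
$$E\Big(\int\phi\,dB\Big)^2=\frac{H(1-2H)}2\iint_{\mathbb R^2}|\phi(s)-\phi(t)|^2|t-s|^{2H-2}\,ds\,dt,$$
as one checks on indicators of intervals and extends by polarisation. If $\phi$ is supported in one cell, restricting $t$ to the complement of that cell gives $\|\phi\|_{L^1}\le\|\phi\|_{L^2}\le C\|\int\phi\,dB\|_2$.

If $\phi$ and $\psi$ are supported in cells $k$ and $l$ with $|k-l|\ge2$, the covariance of their integrals is $H(2H-1)\iint\phi(s)\psi(t)|t-s|^{2H-2}$. This proves the first claim. Since $2H-2<-1$, the first inequality in (5) follows. The second is its dual. ∎

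Call $\zeta_k$ a *cell variable* if it is centred and $\sigma(\mathcal H_k)$-measurable. Its chaos kernels lie in the spaces $\mathcal H_k^{\otimes r}$. For grid points $s<t$, write $\sum_{[s,t)}$ for the sum over $s\le t_k<t$. By (5) and hypercontractivity, cell variables of bounded chaos order satisfy
$$\sum_{[s,t)}\zeta_k=O_*\big((n|t-s|)^{1/2}\max_k\|\zeta_k\|_2\big).\tag{6}$$
For cell variables $\zeta_k=I_2(a_k)$ and arbitrary $\xi_k\in\mathcal H$, we also have
$$\sum_{[s,t)}\xi_k\zeta_k=O_*\big((n|t-s|)^{1/2}\max_k\|\xi_k\|_2\|\zeta_k\|_2\big),\qquad \Big\|\sum_ka_k\Big\|_{\rm op}\le C\max_k\|a_k\|.\tag{7}$$
For the first bound, write $\xi_k\zeta_k=I_3(a_k\otimes\xi_k)+2a_k\xi_k$. Since $a_k\otimes\xi_k\in\mathcal H_k\otimes\mathcal H^{\otimes2}$ and $a_k\xi_k\in\mathcal H_k$, (5) applies to both terms. For the second, use $|\langle a_ku,v\rangle|\le\|a_k\|\|P_ku\|\|P_kv\|$ and (5).

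**Lemma 5.** Put $M^{n,ij}_t=\epsilon^{-1}\sum_{0\le k<\lfloor nt\rfloor}A_k^{ij}$. The finite-dimensional distributions of $(M^{n,ij})_{i<j}$ converge to those of $\sigma_HW$, jointly with any $\sigma(B)$-measurable random variable.

*Proof.* The areas form a stationary sequence of size $h^{2H}$, with summable covariances by Lemma 4. Areas with different index pairs are orthogonal, as one sees by changing the sign of one component. So the covariances of $M^n$ converge to those of $\sigma_HW$.

By (7), the kernel $a$ of $M_t^{n,ij}$ satisfies $\|a\|_{\rm op}\le Ch^{1/2}$. Hence $\|a\otimes_1a\|\le\|a\|_{\rm op}\|a\|\to0$. The Nualart–Peccati and Peccati–Tudor theorems [NP, Chs. 5–6] give joint Gaussian convergence with any finite family in $\mathcal H$. The limit is independent of that family, by orthogonality of the chaoses. The last assertion follows by approximation. ∎

**Lemma 6.** Let $F_t=O_*(1)$ and $F_{s,t}=O_*(|t-s|^\alpha)$ on the grid.

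(a) If $\eta_k=O_*(h^{3H})$ are cell variables of chaos order at most three, then
$$\sum_{[s,t)}F_{t_k}\eta_k=O_*(\epsilon h^\chi|t-s|^\beta).$$

(b) Suppose also that $F_{s,t}=F'_sB_{s,t}+O_*(|t-s|^{2\alpha})$, where $F'_t=O_*(1)$ and $F'_{s,t}=O_*(|t-s|^\alpha)$. If $\zeta_k=O_*(h^{2H})$ are cell variables in the second chaos, then
$$\sum_{[s,t)}F_{t_k}\zeta_k=O_*(\epsilon|t-s|^{1/2}).$$
Moreover, if $0=s_0<\dots<s_L\le1$ are grid points with gaps in $[\delta/2,2\delta]$, then
$$\sum_{l<L}\ \sum_{[s_l,s_{l+1})}(F_{t_k}-F_{s_l})\zeta_k=O_*\big(\epsilon(\delta^{2\alpha-1/2}+\delta^\chi)\big).$$

*Proof.* We use the discrete sewing lemma [LT] in $L^p$. It states that if $R_{s,t}$ vanishes on consecutive points of a finite set and $\|R_{s,t}-R_{s,u}-R_{u,t}\|_p\le K|t-s|^\mu$ with $\mu>1$, then $\|R_{s,t}\|_p\le C_\mu K|t-s|^\mu$. Since $\alpha+\beta>1$, applying it to $\sum_{s\le u<t}F_{s,u}z_u$ gives Young's estimate on any subgrid:
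$$\sum_{s\le u<t}z_u=O_*(K|t-s|^\beta)\ \text{ for all }s<t\quad\Longrightarrow\quad\sum_{s\le u<t}F_uz_u=O_*(K|t-s|^\beta).\tag{8}$$

For (a), (6) gives $\sum_{[s,t)}\eta_k=O_*(\epsilon h^H|t-s|^{1/2})$. Since $|t-s|\ge h$, this is $O_*(\epsilon h^\chi|t-s|^\beta)$. Now apply (8).

For (b), put $R_{s,t}=\sum_{[s,t)}(F_{s,t_k}-F'_sB_{s,t_k})\zeta_k$. Then
$$R_{s,t}-R_{s,u}-R_{u,t}=(F_{s,u}-F'_sB_{s,u})\sum_{[u,t)}\zeta_k+F'_{s,u}\sum_{[u,t)}B_{u,t_k}\zeta_k.$$
By (6) and (7), this is $O_*(\epsilon|t-s|^{2\alpha+1/2})$. The exponent exceeds one because $\alpha>\frac14$, so $R_{s,t}$ obeys the same bound. With (6) and (7), this proves the first assertion.

The last sum in the lemma equals $\sum_lR_{s_l,s_{l+1}}+\sum_lF'_{s_l}z_{s_l}$, where $z_{s_l}=\sum_{[s_l,s_{l+1})}B_{s_l,t_k}\zeta_k$. The first term is $O_*(\epsilon\delta^{2\alpha-1/2})$. For $s<t$ in the coarse grid, (7) gives
$$\sum_{s\le s_l<t}z_{s_l}=O_*(\epsilon\delta^H|t-s|^{1/2})=O_*(\epsilon\delta^\chi|t-s|^\beta).$$
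Apply (8) to $F'$ on that grid. ∎

## 4. Proof of Theorem 1

**Part (a).** Let $Z=B-B^n$ and $X=X^{n,\theta}=B^n+\theta Z$. A superscript $\theta$ marks objects driven by $X$. In this section the fields $U_w$ are evaluated at $y_0$.

The pair $(B^n,Z)$ has a canonical lift, because $B^n$ is Lipschitz. Differentiating the equation with respect to the parameter $\theta$ gives
$$Y_t-Y_t^n=\int_0^1J_t^\theta I_t^\theta\,d\theta,\qquad I_t^\theta=\sum_j\int_0^tU_j^\theta(s)\,dZ_s^j.\tag{9}$$
By scaling, the $\alpha$-Hölder rough path norm of $(X,Z)$ on one cell is $O_*(1)$. Also, $Z$ vanishes on the grid. Thus (4) and the standard local estimate for rough integrals give
$$I^\theta_{t_k,t_{k+1}}=\sum_{i<j}U^\theta_{ij}(t_k)\zeta_k^{ij}+\sum_{l,i,j}U^\theta_{lij}(t_k)\eta_k^{lij}+O_*(h^{\gamma+\alpha}),\tag{10}$$
where
$$\zeta_k^{ij}=\int_{t_k}^{t_{k+1}}\big(X^i_{t_k,s}\,dZ^j_s-X^j_{t_k,s}\,dZ^i_s\big),\qquad \eta_k^{lij}=\int_{t_k}^{t_{k+1}}X^{li}_{t_k,s}\,dZ_s^j.$$

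The $\zeta_k^{ij}$ are cell variables in the second chaos. The $\eta_k^{lij}$ are odd in $B$, so they are cell variables of order at most three. By scaling, their sizes are $O_*(h^{2H})$ and $O_*(h^{3H})$. Integration by parts shows that $\zeta_k^{ij}$ is the $\theta$-derivative of the Lévy area of $X$ over the cell. That area vanishes at $\theta=0$, so
$$\int_0^1\zeta_k^{ij}\,d\theta=A_k^{ij}.\tag{11}$$

Since $X=B$ on the grid, (4) shows that the weights in (10) satisfy the hypotheses of Lemma 6. By that lemma and (2), for grid points $s<t$,
$$I^\theta_{s,t}=\sum_{i<j}\sum_{[s,t)}U^\theta_{ij}(t_k)\zeta_k^{ij}+O_*\big(o(\epsilon)|t-s|^{1/2}\big)=O_*(\epsilon|t-s|^{1/2}).\tag{12}$$
We also have $J^\theta_{s,t}=O_*(|t-s|^\alpha)$. So (9) yields $(Y-Y^n)_{s,t}=O_*(\epsilon|t-s|^\alpha)$ on the grid.

The largest oscillation of $Y$ or $Y^n$ over a cell is $O_*(h^\alpha)$, and $h^\alpha=o(\epsilon)$. Kolmogorov's criterion, applied to the linear interpolation of the grid errors, proves (a). It also proves tightness in (b).

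**Part (b).** Fix $t>0$ and $L\ge1$, and put
$$T^{n,L}_t=\sum_{i<j}\sum_{l=0}^{L-1}G^{ij}(lt/L,t)\,M^{n,ij}_{lt/L,\,(l+1)t/L}.$$
We claim that
$$\lim_{L\to\infty}\limsup_{n\to\infty}\big\|\epsilon^{-1}(Y_t-Y_t^n)-T_t^{n,L}\big\|_2=0.\tag{13}$$

Let $s_l=\lfloor nlt/L\rfloor/n$. Replacing $t$ by $s_L$ in $Y_t-Y^n_t$ costs $o(\epsilon)$. In (12), freeze the weights at the points $s_l$. By Lemma 6(b), this costs $O_*(\epsilon(L^{1/2-2\alpha}+L^{-\chi}))$.

Next replace $J^\theta_{s_L}U^\theta_{ij}(s_l)$ by $G^{ij}(lt/L,t)$. By (R3) and (6), this costs $o(\epsilon)$ for each $\theta$, and $O(\epsilon)$ uniformly in $\theta$. Integrating in $\theta$ and using (11) proves (13).

By Lemma 5, $T_t^{n,L}$ converges in law to the corresponding Riemann sum for $\sigma_H\sum_{i<j}\int_0^tG^{ij}(s,t)\,dW^{ij}_s$. The convergence is joint with $B$ and over finitely many $t$. Since $W$ is independent of $B$, these Riemann sums converge in $L^2$ as $L\to\infty$. This identifies the limit. Second moments converge by (a).

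**Part (c).** The Wong–Zakai step is the time-one flow of $hV_0+\sum x^iV_i$. It has the stated form, with some cubic coefficients $C^0_{ijl}$.

Let $K^{ijl}$ be the piecewise linear path whose increment over cell $k$ is $x^ix^jx^l$, with $x=B_{t_k,t_{k+1}}$. Choose $\beta'\in(1-\alpha,\beta)$. Lemma 6(a) with $F=1$ and Kolmogorov's criterion show that $K$ has $\beta'$-Hölder norm $O_*(\epsilon h^\chi)$. Let $\bar Y_0=y_0$ and
$$d\bar Y=V_0(\bar Y)\,dt+\sum V_i(\bar Y)\,dB^{n,i}+\sum(C_{ijl}-C^0_{ijl})(\bar Y)\,dK^{ijl}.$$

Since $\alpha+\beta'>1$, the Young pairing of the lift of $B^n$ with $K$ is locally Lipschitz, and so is the solution map [FV, §9.4 and Chs. 10, 12]. Hence $\epsilon^{-1}\sup_t|\bar Y_t-Y^n_t|\to0$ in probability. By the same results, the Lipschitz constants of the flow of this equation are bounded in probability, uniformly over time intervals.

Its one-step map differs from $\Psi$ by $O(|x|^4+h|x|+h^2)$. Transport these local errors by the flow and sum them. This shows that $\max_k|\hat Y_k-\bar Y_{t_k}|$ is of order $h^{4H-1}+h^H=o(\epsilon)$ in probability. ∎

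## 5. Proof of Theorem 2

We estimate $\delta_n=Ef(Y_1^{2n})-Ef(Y_1^n)$ and then sum over dyadic refinements. In this section $X=\tilde X^{n,\theta}$. This path is piecewise linear, so all Gaussian calculations are finite-dimensional.

### Step 1. Gaussian interpolation

Let $\Phi$ be the flow driven by $X$. For a differential operator $Q$, write $\langle Q\rangle=(Q(f\circ\Phi_1))(y_0)$. Let $D_r^j$ denote the functional derivative with respect to $\dot X_r^j$. Variation of constants gives $D^j_r(\varphi\circ\Phi_t)=\mathbf 1_{r<t}\,U_j(r)(\varphi\circ\Phi_t)$.

Hence $D_r^jf(\Phi_1(y_0))=\langle U_j(r)\rangle$. For a deterministic differential operator $Q$ and its pullback $Q(s)=\Phi_s^*Q$,
$$D_r^j\langle Q(s)\rangle=\begin{cases}\langle U_j(r)Q(s)\rangle,&r<s,\\ \langle Q(s)U_j(r)\rangle,&r>s.\end{cases}\tag{14}$$
Indeed, for $r<s$ only $\Phi_s$ varies in $(Q(f\circ\Phi_{s,1}))\circ\Phi_s$. For $r>s$ the operator $Q(s)$ does not vary.

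For $a=1,2$, let $w_a(x,y)$ be the bilinear interpolation of $|x-y|^{2H}$ on $(\mathbb Z/a)^2$. Put
$$\mu_a=-\tfrac12\partial_x\partial_yw_a,\qquad \nu=\mu_2-\mu_1.$$
One component of $\dot B^{an}$ has covariance $n^{2-2H}\mu_a(ns,nt)$. These kernels are bounded, symmetric and invariant under $(x,y)\mapsto(x+1,y+1)$. Away from the diagonal, $\mu_a$ is a local average of $H(2H-1)|x-y|^{2H-2}$. Also $\partial_xw_a(x,y)\to0$ as $|y|\to\infty$. Therefore
$$|\mu_a|\le C(1+|x-y|)^{2H-2},\qquad|\nu|\le C(1+|x-y|)^{2H-3},\qquad\int_{\mathbb R}\mu_a(x,y)\,dy=0.\tag{15}$$

For independent centred Gaussian vectors $\xi,\xi'$ with covariances $R,R'$, integration by parts gives
$$\frac d{d\theta}EF(\sqrt\theta\,\xi+\sqrt{1-\theta}\,\xi')=\frac12\sum_{a,b}(R-R')_{ab}\,E\,\partial_a\partial_bF(\sqrt\theta\,\xi+\sqrt{1-\theta}\,\xi').$$
Set $K(s,t)=\sum_iE\langle U_i(s\wedge t)U_i(s\vee t)\rangle$. By (14), we obtain
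$$\delta_n=\frac{h^{2H}}2\int_0^1d\theta\iint_{[0,n]^2}K(hx,hy)\,\nu(x,y)\,dx\,dy.$$
By (15), $\int_0^n|\int_0^n\nu(x,y)\,dy|\,dx\le C$. So, with $\Lambda(s,t)=K(s,s)+K(t,t)-2K(s,t)$,
$$\delta_n=-\frac{h^{2H}}2\int_0^1d\theta\iint_{0<x<y<n}\Lambda(hx,hy)\,\nu(x,y)\,dx\,dy+O(\|f\|_{C_b^2}h^{2H}).\tag{16}$$
The last term is $o(h^{4H-1})$, since $H<\frac12$.

### Step 2. The singularity on the diagonal

**Lemma 7.** Let $\tau=t-s>0$ and $v(s,t)=E(X^1_{s,t})^2$.

(i) $|\Lambda(s,t)|\le C\|f\|_{C_b^2}\tau^{2H}$.

(ii) Let $f\in C_b^3$ and fix $L,\eta>0$. Uniformly in $\theta$, in $s\in[\eta,1-\eta]$ and in $\tau\le Lh$,
$$\Lambda(s,t)=2v(s,t)\sum_{i<j}E\langle U_{ij}(s)^2\rangle+o(h^{2H}).$$

*Proof.* By the definition of $\Lambda$,
$$\Lambda(s,t)=\sum_iE\big\langle(U_i(t)-U_i(s))^2-[U_i(s),U_i(t)-U_i(s)]\big\rangle.$$
Pullback preserves brackets. So (4) gives, with all fields taken at time $s$,
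$$\Lambda(s,t)=\sum_{i,j,k}E[\langle U_{ji}U_{ki}\rangle X^j_{s,t}X^k_{s,t}]-\sum_{i,j}E[\langle U_{iji}\rangle X^j_{s,t}]-\sum_{i,j,k}E[\langle U_{ikji}\rangle X^{kj}_{s,t}]+O(\|f\|_{C_b^2}\tau^\gamma).\tag{17}$$

The Jacobi identity gives $V_{jiji}-V_{ijji}=[V_{ji},V_{ji}]=0$. Also $V_{jiji}=-V_{jiij}$. Thus $V_{ijji}$ is antisymmetric in $(i,j)$, and
$$\sum_{i,j}V_{ijji}=\sum_{i,j}V_{jiji}=0.\tag{18}$$

*The linear term.* By Gaussian integration by parts, the second sum in (17) equals $\int_0^1m(r)\psi(r)\,dr$, where
$$m(r)=\sum_{i,j}ED_r^j\langle U_{iji}(s)\rangle,\qquad\psi(r)=E[X^1_{s,t}\dot X^1_r].$$
By (14), $|m|\le C\|f\|_{C_b^2}$. By (3), $\int|\psi|\le C\tau^{2H}$. The other two sums in (17) are $O(\|f\|_{C^2_b}\tau^{2H})$ by (R1) and (R2). This proves (i).

By (14), the jump of $m$ at $s$ is $-\sum_{i,j}E\langle U_{jiji}(s)\rangle$, which vanishes by (18). Hence (4) gives $|m(r)-m(s)|\le C|r-s|^\alpha$.

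For $\tau\le Lh$, (15) gives $|\psi(r)|\le C_Lh(h+|r-s|)^{2H-2}$ and $\int_{\mathbb R}\psi=0$. Consequently
$$\Big|\int_0^1m\psi\Big|\le C\int_{\mathbb R\setminus[0,1]}|\psi|+C_Lh\int_0^1(h+|r-s|)^{2H-2+\alpha}\,dr=o(h^{2H}).$$

*The quadratic terms.* Let $F$ be any of the coefficients $\langle\cdot\rangle$ in the first or third sum of (17). Write $X^{kj}_{s,t}=\int_s^tX^k_{s,u}\dot X_u^j\,du$ and integrate by parts with respect to $X^k_{s,u}$:
$$E[FX^{kj}_{s,t}]=\tfrac12\delta_{kj}\,v(s,t)\,EF+\int_s^t\!\!\int_0^1E[\dot X_u^jD_r^kF]\;E[X^1_{s,u}\dot X^1_r]\,dr\,du.$$
Here $D_r^kF=O_*(1)$ and $\dot X_u=O_*(h^{H-1})$. By (3), the last term is $O(\tau^{1+2H}h^{H-1})=O(h^{3H})$.

Since $X_{s,t}^jX_{s,t}^k=X_{s,t}^{jk}+X_{s,t}^{kj}$, the first sum in (17) equals $v(s,t)\sum_{i,j}E\langle U_{ji}^2\rangle+O(h^{3H})$. The third sum is $O(h^{3H})$ by (18). This proves (ii). ∎

By (15), $|x-y|^{2H}|\nu(x,y)|\le C(1+|x-y|)^{4H-3}$, which is integrable in $y$. So (16) and Lemma 7(i) give $|\delta_n|\le C\|f\|_{C_b^2}n^{1-4H}$. Since
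$$Ef(Y_1)-Ef(Y_1^n)=\sum_{l\ge0}\delta_{2^ln},\tag{19}$$
part (a) follows.

### Step 3. The constant

We have $v(hx,hy)=h^{2H}(\theta v_2+(1-\theta)v_1)(x,y)$, where
$$v_a(x,y)=w_a(x,y)-\tfrac12w_a(x,x)-\tfrac12w_a(y,y).$$
By (R3), for each $\theta$ the sum $\sum_{i<j}E\langle U_{ij}(s)^2\rangle$ converges uniformly in $s$ to the integrand of $\Gamma(f)$, which is continuous.

Multiply (16) by $n^{4H-1}$. By Lemma 7(i), the region $y-x>L$ contributes $O(L^{4H-2})$, and the region $hx\notin[\eta,1-\eta]$ contributes $O(\eta)$. On the remaining region, use Lemma 7(ii) and periodicity. Letting $n\to\infty$, and then $L\to\infty$ and $\eta\to0$, gives
$$n^{4H-1}\delta_n\to c_H\Gamma(f),\qquad c_H=-\tfrac14\lim_{N\to\infty}\mathcal I_N\big((v_1+v_2)\nu\big),$$
where $\mathcal I_N(F)=\int_0^1\int_{|y-x|\le N}F(x,y)\,dy\,dx$.

On diagonally periodic functions, $\mathcal I_N$ is invariant under exchanging $x$ and $y$. Since $\nu$ has zero row integrals, we may therefore replace $v_a$ by $w_a$. Now integrate by parts in $y$. The boundary terms are $O(N^{2H}\cdot N^{2H-2})$, so
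$$c_H=-\tfrac18\lim_N\mathcal I_N\big(\partial_y(w_1+w_2)\,\partial_x(w_2-w_1)\big)=-\tfrac18\lim_N\mathcal I_N\big(\partial_xw_2\,\partial_yw_2-\partial_xw_1\,\partial_yw_1\big).$$
The cross terms drop out because their sum is antisymmetric in $(x,y)$.

On $[0,1]\times[j,j+1]$, the function $\partial_yw_1$ depends only on $x$ and has mean $q(j)$. The function $\partial_xw_1$ depends only on $y$ and has mean $-q(j)$. Thus
$$\mathcal I_N(\partial_xw_1\,\partial_yw_1)=-2\sum_{j=1}^Nq(j)^2+o(1).$$
Since $w_2(x,y)=2^{-2H}w_1(2x,2y)$, we conclude that
$$c_H=\frac14\lim_N\Big(2^{1-4H}\sum_{j=1}^{2N}q(j)^2-\sum_{j=1}^Nq(j)^2\Big)=(1-2^{1-4H})\lambda_H.$$
Summing the series (19) gives the expansion in (b).

It remains to check the claims about $\lambda_H$. Put $\omega(x)=2Hx^{2H-1}$. Then $q(j)=\frac12\int_{j-1}^{j+1}\omega$ for $j\ge1$, and $\int_0^N\omega^2=\frac{4H^2}{4H-1}N^{4H-1}$. The limit defining $\lambda_H$ exists because $q(j)^2-\int_{j-1}^j\omega^2=O(j^{4H-3})$. Jensen's inequality gives $q(j)^2\le\frac12\int_{j-1}^{j+1}\omega^2$. Hence $\lambda_H\ge\frac18\int_0^1\omega^2=H^2/(8H-2)$.

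### Step 4. Total variation

Inahama [I] proved that $Y_1^n\to Y_1$ in every Malliavin–Sobolev norm, at a polynomial rate independent of the norm. Let $\Delta_n$ and $\Delta$ be the determinants of their Malliavin matrices. Choose a smooth $\vartheta:\mathbb R\to[0,1]$ that vanishes below $\frac14$ and equals one above $\frac12$, and put $\vartheta_n=\vartheta(\Delta_n/\Delta)$.

Then $\vartheta_n$ is bounded in every Sobolev norm. By Markov's inequality, $E(1-\vartheta_n)=O(n^{-r})$ for every $r$. Since $\Delta_n\ge\Delta/4$ on the support of $\vartheta_n$, localised Malliavin integration by parts gives, for every $r$,
$$|E[\vartheta_n\mathrm e^{\mathrm i\xi\cdot Y_1^n}]|+|E\,\mathrm e^{\mathrm i\xi\cdot Y_1}|\le C_r(1+|\xi|)^{-r}.$$

By (a), these two Fourier transforms differ by at most $C(1+|\xi|)^2n^{1-4H}$. Invert them, splitting the integral at $|\xi|=n^\eta$. The corresponding densities differ uniformly by $O(n^{1-4H+(e+2)\eta})$. Integrate this over $|y|\le n^\eta$, and use the uniform moment bounds outside that ball. Since $\eta>0$ is arbitrary, (c) follows. ∎

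## 6. Proof of Theorem 3

Write $A_k^{ij}=I_2(a_k^{ij})$ and $\mathcal G_n=\sigma(B_{t_1},\dots,B_{t_n})$. By (R3), (13) remains true at $t=1$ if the weights $G^{ij}(l/L,1)$ are computed from the Wong–Zakai flow. Call the resulting sum $T^{n,L}$. Its weights are $\mathcal G_n$-measurable, and their maximum is $O_*(1)$ uniformly in $n$ and $L$.

### Part (a)

The upper bounds follow from Theorem 1. For the lower bound, condition on the seed, so that the algorithm is deterministic.

Let $N=Kn$, where the integer $K$ will be chosen below, and use the grid of mesh $h=1/N$. After the $n$ queries, reveal $\mathcal G_N$ as well. Call the resulting $\sigma$-field $\mathcal F$. Both the output and $Y_1^N$ are $\mathcal F$-measurable. By (13), it suffices to bound the conditional variance of $T^{N,L}$ from below.

Given $\mathcal F$, the process $B$ is Gaussian. Its covariance is given by the projection $Q$ onto the orthogonal complement in $\mathcal H$ of the observed functionals. This follows by induction on the queries, since each query is fixed once the previous answers are known.

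Let $Q_0$ be the projection onto the orthogonal complement of the grid values. Then $Q_0-Q$ is a projection of rank at most $n$.

One coordinate $T$ of $T^{N,L}$ has the form $\epsilon_N^{-1}\sum_{k,\,i<j}g_k^{ij}A_k^{ij}$, with $\mathcal F$-measurable coefficients. Put $a=\epsilon_N^{-1}\sum g_k^{ij}a_k^{ij}$. Conditionally on $\mathcal F$, the second chaos component of $T$ has kernel $QaQ$. Therefore
$$\tfrac12\operatorname{Var}(T\mid\mathcal F)\ge\|QaQ\|^2\ge\|Q_0aQ_0\|^2-2n\|a\|_{\rm op}^2.\tag{20}$$
By (7), $\|a\|_{\rm op}^2\le CN^{-1}\max|g_k^{ij}|^2$.

To bound $\|Q_0aQ_0\|$ from below, choose $\phi,\psi\in C_c^\infty(0,1)$ with $\int\phi\psi'=1$. By the spectral representation of fBm, a smooth compactly supported $x$ with $x(0)=0$ is a Cameron–Martin path. Its squared norm is at most $C\int|\xi|^{1+2H}|\hat x(\xi)|^2d\xi\le C\|x\|_{H^1}^2$. Thus there are $u_k^i,v_k^i\in\mathcal H$ with
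$$E[u_k^iB_t^j]=\delta_{ij}h^H\phi(t/h-k),\qquad E[v_k^iB_t^j]=\delta_{ij}h^H\psi(t/h-k).$$

These variables are orthogonal to the grid values. By scaling and disjointness of supports, $\|\sum c_k^iu_k^i\|^2\le C\sum|c_k^i|^2$, and likewise for $v$. Hence $b=\sum g_k^{ij}u_k^i\otimes v_k^j$ satisfies
$$Q_0bQ_0=b,\qquad\|b\|^2\le C\sum|g_k^{ij}|^2.$$
Moreover,
$$2\langle a_k^{ij},u_k^i\otimes v_k^j\rangle=E[A_k^{ij}u_k^iv_k^j]=\tfrac12h^{2H}\int(\phi\psi'-\psi\phi')=h^{2H},$$
and all other pairings in $\langle a,b\rangle$ vanish. By Cauchy–Schwarz, $\|Q_0aQ_0\|^2\ge cN^{-1}\sum|g_k^{ij}|^2$.

Insert this in (20), sum over coordinates and take expectations. The resulting bound does not depend on the algorithm. Letting $n\to\infty$ and then $L\to\infty$ gives
$$\liminf_{n\to\infty}\epsilon_{Kn}^{-2}\,\mathcal E_n^2\ge c\,\Sigma-C/K.$$
If $\Sigma>0$, the right side is positive for large $K$. This proves (a).

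### Part (b)

**The limit.** Let $\Pi$ be the projection onto the closed span of all the $B_{t_k}$, $k\in\mathbb Z$. Let $\Pi_n$ be the projection onto the span of those with $0\le k\le n$. Conditioning on these values sends a kernel $a$ to $\Pi a\Pi$ and $\Pi_na\Pi_n$, respectively. We drop the indices $ij$.

If $a$ is a sum of distinct kernels $a_k$ with $0\le k<n$, then (5) gives
$$\|\Pi a\Pi-\Pi_na\Pi_n\|^2\le4\|(\Pi-\Pi_n)a\|^2\le C\sum_{k=0}^{n-1}\|(\Pi-\Pi_n)a_k\|^2=o(\epsilon^2).$$
For the last step, rescale and shift cell $k$ to $[0,1]$. The shifted projections $\Pi_n$ converge strongly to $\Pi$ as $\min(k,n-k)\to\infty$.

Next, $a_k=P_ka_kP_k$, so stationarity gives
$$|\langle\Pi a_0\Pi,a_k\rangle|=|\operatorname{tr}(a_0\Pi P_k\,a_k\Pi P_0)|\le\|P_k\Pi a_0\|\,\|P_{-k}\Pi a_0\|.$$
This is summable in $k$, by (5) and Cauchy–Schwarz. So the series defining $\kappa_H^2$ converges absolutely.

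Also $\|a-\Pi a\Pi\|_{\rm op}\le2\|a\|_{\rm op}$. The proof of Lemma 5 therefore applies to $M^n-E[M^n\mid\mathcal G_n]$, with $\kappa_H$ in place of $\sigma_H$. Using (R3) and uniform integrability, we get
$$E\big|T^{n,L}-E[T^{n,L}\mid\mathcal G_n]\big|^2\to\frac{\kappa_H^2}L\sum_{i<j}\sum_{l<L}E|G^{ij}(l/L,1)|^2.$$
With (13), this proves the limit in (b). Applying (a) to any equation with $\Sigma>0$ shows that $\kappa_H>0$.

**The strict inequality.** Take $h=1$ and $S_N=\sum_{k=0}^{N-1}A_k^{12}$. Then
$$\sigma_H^2-\kappa_H^2=\lim_NN^{-1}\big\|E[S_N\mid B_l,\ l\in\mathbb Z]\big\|_2^2.$$
Suppose this is zero. Put $x_l(t)=E[B_t^1B^1_{l,l+1}]$ and $\mathfrak a(x,y)=\frac12\int_0^1(x\,dy-y\,dx)$. By (3) and stationarity, the total variations of the $x_l$ on $[0,1]$ are summable.

For fixed $j$, the variable $\sum_{l=0}^{N-1}B^1_{l,l+1}B^2_{l+j,l+j+1}$ depends only on the grid values and has $L^2$ norm $O(\sqrt N)$. Its covariance with $S_N$ is therefore $o(N)$. Dividing by $N$ gives $\sum_{l\in\mathbb Z}\mathfrak a(x_l,x_{l+j})=0$ for every $j$. Hence $z=\sum_l\mathrm e^{\mathrm i\xi l}x_l$ satisfies $\mathfrak a(z,\bar z)=0$ for every $\xi\in(0,2\pi)$.

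Put $\xi_m=\xi+2\pi m$ and $s_m=|\xi_m|^{-1-2H}$. By the spectral representation of fBm and Poisson summation, $z(t)$ is a nonzero multiple of $\sum_ms_m(\mathrm e^{\mathrm i\xi_mt}-1)$. The functions $\mathrm e^{\mathrm i\xi_mt}$ are orthonormal on $[0,1]$, so $\mathfrak a(z,\bar z)=0$ reads
$$\sum_m\xi_ms_m^2-\sin\xi\,\Big(\sum_ms_m\Big)^2=0.$$
As $\xi\downarrow0$, the left side equals
$$-2\xi^{-2H}\sum_{m\ne0}|2\pi m|^{-1-2H}+O(\xi^{1-4H}).$$
Since $H<\frac12$, this is nonzero for small $\xi$. The contradiction proves $\kappa_H<\sigma_H$. ∎
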